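\documentclass[12pt]{article}
\usepackage[OT2,T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\DeclareSymbolFont{cyr}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyr}{"58}

\newtheorem{Theo}{Theorem}
\newtheorem{Coro}[Theo]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathbb A}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\Ga}{\mathbf G_a}
\newcommand{\tG}{\widetilde G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\mo}{\mathfrak o}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\Pic}{Pic}
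\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ad}{Ad}

\title{Points of bounded height on universal torsors\\
and in $R$-equivalence classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count rational points of bounded height on each universal torsor, and in
each $R$-equivalence class, for equivariant compactifications of connected
linear algebraic groups. The formulas hold whenever Manin--Peyre
equidistribution does.
\end{abstract}

\tableofcontents

\section*{Introduction}

Let $G$ be a connected linear algebraic group of positive dimension over a
number field $k$. Let $X$ be a smooth projective equivariant compactification
of $G$. We require only that left translations extend to $X$. Fix an adelic
metric on $-K_X$. It determines a height $H$ on $X(k)$ and a Tamagawa measure
$\tau$ on $X(\A)$ (see \cite{Pe95}). For $C\subset G(k)$ and a function
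$\phi$ on $X(\A)$ put
$$
N(C,\phi,B):=\sum_{x\in C,\ H(x)\le B}\phi(x).
$$
Write $r$ for the rank of $\Pic(X)$. Let $\Theta=\alpha(X)\beta(X)$ be the
factor multiplying the adelic volume in Peyre's constant; here
$\beta(X)=\#H^1(k,\Pic(X_{\bar k}))$. The conjecture of Manin and Peyre, in
its equidistribution form, states that
\begin{equation}\tag{MP}
\lim_{B\to\infty}\frac{N(G(k),\phi,B)}{B\log(B)^{r-1}}
=\Theta\int_{\overline{G(k)}}\phi\,d\tau
\qquad\text{for all continuous }\phi.
\end{equation}
The bar denotes closure in $X(\A)$.

The constant has an explanation in terms of descent. Let $S$ be the torus with
character module $\Pic(X_{\bar k})$. The set $X(k)$ is partitioned into
finitely many classes $\pi(\cT(k))$, where $\pi:\cT\to X$ runs over the
universal torsors \cite{CS87}. The refinement of Manin's conjecture going back
to Salberger \cite{Sal} (see also \cite{Pe98}) predicts an asymptotic formula
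for each class separately, with a constant given by the Tamagawa number of the
torsor.

If $\Sha^1(k,S)=0$, the classes are cut out by local conditions, and the
prediction is a special case of (MP). In general it is not. Two torsors which
differ by an element of $\Sha^1(k,S)$ give disjoint classes with the same
closure in $X(\A)$, so no test function $\phi$ separates them. Our first result
is that they nevertheless receive equal shares.

\begin{Theo}\label{thm:1}
Assume {\rm (MP)} for $X$. Then, for every universal torsor $\pi:\cT\to X$,
$$
\lim_{B\to\infty}
\frac{\#\{x\in G(k)\cap\pi(\cT(k))\mid H(x)\le B\}}{B\log(B)^{r-1}}
=\frac{\Theta}{\#\Sha^1(k,S)}\,\tau\bigl(\pi(\cT(\A))\bigr).
$$
\end{Theo}

Two points of $G(k)$ are \emph{$R$-equivalent}, in the sense of Manin, if they
are joined by a chain of rational curves $\mathbb P^1\dashrightarrow G$ defined
over $k$. The class $RG(k)$ of the identity is a normal subgroup of finite
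index \cite{Gi}. The partition into $R$-equivalence classes refines the
partition by torsors.

\begin{Theo}\label{thm:2}
Assume {\rm (MP)} for $X$. Let $h$ be the number of $R$-equivalence classes
contained in $\overline{RG(k)}$. Then, for every $R$-equivalence class
$C\subset G(k)$ and every continuous $\phi$,
$$
\lim_{B\to\infty}\frac{N(C,\phi,B)}{B\log(B)^{r-1}}
=\frac{\Theta}{h}\int_{\overline C}\phi\,d\tau ,
$$
and $\tau(\overline C)>0$. In particular, every class has a positive natural
density.
\end{Theo}

Takloo-Bighash, Tanimoto and Tschinkel \cite[Theorem 2]{TTT} prove (MP) when
$G$ is semisimple and when $G$ is solvable. For a solvable group which is
neither unipotent nor a torus, they require the geometric boundary to have
strict normal crossings. (They use right actions; inversion exchanges the two
conventions.)

\begin{Coro}\label{cor:3}
The formulas of Theorems~\ref{thm:1} and~\ref{thm:2} hold for all smooth
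projective equivariant compactifications of semisimple groups. They also hold
for those of connected solvable groups whose geometric boundary has strict
normal crossings.
\end{Coro}

\begin{rem}
We prove more than Theorem~\ref{thm:1}: the lifts of the rational points
equidistribute in a compact quotient of $\cT(\A)$ (Theorem~\ref{thm:lift}).
This goes beyond (MP) even when $\Sha^1(k,S)=0$. We do not prove (MP) itself,
and we obtain no error term. The recent preprint \cite{TTT} is needed only for
Corollary~\ref{cor:3} and its application in Section~\ref{sect:ex}.
\end{rem}

Here is an outline. In Section~\ref{sect:geom} we recall that a universal
torsor $\cT$ contains a central extension $\tG$ of $G$ as an open orbit. Any
limit of the counting measures of a single class gives a bounded function on
$\cT(\A)$ invariant under $\Gamma=R\tG(k)$. We have to show that such a
function depends only on finitely many places and is locally constant there.
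In Section~\ref{sect:meas} we reformulate this in terms of a product of local
averaging operators on $\Gamma\backslash\tG(\A)$. In Section~\ref{sect:reps} we
show that points meeting the boundary transversally modulo a large prime
contract everything which does not come from the maximal toric quotient of
$\tG$. The toric part is treated in Section~\ref{sect:primes}, by Hecke's
equidistribution theorem. Section~\ref{sect:count} contains the proofs of the
theorems. In Section~\ref{sect:ex} we give a solvable and a semisimple group
with three $R$-equivalence classes, each of which is dense in $X(\A)$.

For toric varieties, Manin's conjecture is due to Batyrev and Tschinkel
\cite{BT}. The count has been carried out directly on their universal torsors
by Salberger \cite{Sal}, in the split case over $\Q$, and by Santens
\cite{San}, who allows non-split tori. We claim no novelty for tori. We know of
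no earlier result on individual classes for a non-commutative $G$ with
$\Sha^1(k,S)\ne0$.

Several ingredients have precedents. The oscillatory integral of
Lemma~\ref{lem:pole} is from \cite{CLT}. Decomposition by central characters is
used to estimate height integrals on the Heisenberg group in \cite{ST}.
Averaging over transversal contacts is used to contract $L^2$-norms in
\cite{TTT}. Theorem~\ref{thm:inv} is related to the ergodicity of
$\Q_{>0}^\times$ on the finite adeles \cite{BC,Ne} and to its analogue for
${\rm GL}_2$ \cite{LLN}. The comparison of different primes in
Section~\ref{sect:primes} is of the kind found in \cite{Ka} and \cite{BR}.

\section{Geometry}\label{sect:geom}

\begin{nota}
Until Section~\ref{sect:count}, $\pi:\cT\to X$ is the universal torsor whose
fiber over the identity is trivial, and $\tG:=\pi^{-1}(G)$. Since $G$ is
affine, $X\setminus G$ is a divisor. Let $D_\alpha$, $\alpha\in\cA$, represent
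the Galois orbits of its geometric components. Let $k_\alpha$ be the field of
definition of $D_\alpha$.
\end{nota}

We use the following known facts.

\begin{prop}\label{prop:known}\
\begin{enumerate}
\item One has $\bar k[\cT]^\times=\bar k^\times$ and $\Pic(\cT_{\bar k})=0$
{\rm(\cite[Section 2.1]{CS87})}.
\item The variety $\tG$ is a connected linear group, in such a way that the
torsor structure comes from a central extension $1\to S\to\tG\to G\to1$. The
derived group $G^{sc}$ of a Levi subgroup of $\tG$ is simply connected
{\rm(\cite[Section 5]{CT})}.
\item The groups $\tG$ and $G^{sc}$ satisfy weak approximation. Torsors under
$\tG$ over $k$ satisfy the Hasse principle {\rm(\cite[Section 9]{CT})}.
\item The group $\Gamma:=R\tG(k)$ is normal and of finite index in $\tG(k)$
{\rm(\cite{Gi}}, together with the Levi decomposition{\rm)}.
\item One has $RG(k)\subset\pi(\tG(k))$ {\rm(\cite{CS77})}.
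\end{enumerate}
\end{prop}

By (1), there is a unique function $f_\alpha$ on $\cT_{k_\alpha}$ with divisor
$\pi^{-1}(D_\alpha)$ and value $1$ at the identity. By Rosenlicht's lemma it is
a character of $\tG$. The $f_\alpha$ and their conjugates form a basis of the
geometric character group. We obtain an exact sequence
$$
1\to J\to\tG\xrightarrow{\ f\ }P:=\prod_{\alpha\in\cA}\Res_{k_\alpha/k}\Gm\to1,
\qquad J=U\rtimes G^{sc},
$$
where $U$ is the unipotent radical.

\begin{lemm}\label{lem:action}
Left translation extends to an action of $\tG$ on $\cT$.
\end{lemm}

\begin{proof}
We may work over $\bar k$. Define $a:\tG\times\cT\to X$ by
$a(g,y)=\pi(g)\pi(y)$. Multiplication is a rational section of the torsor
$a^*\cT$. It induces a rational section of the line bundle attached to each
character of $S$, and it is regular if all these sections have divisor zero.
For the class of $D_\alpha$ this divisor is, up to sign,
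$$
a^*D_\alpha-{\rm div}\bigl(f_\alpha(g)f_\alpha(y)\bigr)=0,
$$
because $G$ preserves $D_\alpha$. Since $\Pic(G_{\bar k})$ is finite, the
boundary classes generate a subgroup of finite index in the character group of
$S$. So all the divisors vanish.
\end{proof}

\begin{defn}
A \emph{type} is a pair $(\alpha,k')$, where $\alpha\in\cA$ and $k'/k_\alpha$
is a finite extension. A \emph{lift} of this type is a homomorphism
$\lambda:\Res_{k'/k}\Gm\to\tG$ such that $f\circ\lambda$ is the norm map to the
factor $\Res_{k_\alpha/k}\Gm$ of $P$.
\end{defn}

The torus $\Res_{k'/k}\Gm$ is open in an affine space. Hence
$\lambda(k'^\times)\subset\Gamma$ for every lift.

\begin{lemm}\label{lem:lift}
Let $v$ be a finite place at which $G^{sc}$ is quasi-split, and let $w\mid v$
be a place of $k_\alpha$. There exists a lift of some type $(\alpha,k')$ such
that $k'$ has a place above $w$ with completion $k_{\alpha,w}$.
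\end{lemm}

\begin{proof}
By weak approximation for maximal tori \cite[Section 7.1]{PR}, the Levi
subgroup has a maximal $k$-torus $T$ which lies in a Borel subgroup over $k_v$.
Consider the exact sequence of cocharacter lattices
$$
0\to X_*(T\cap G^{sc})\to X_*(T)\to X_*(P)\to0 .
$$
Fix an embedding $\bar k\to\bar k_v$ inducing $w$. The Galois group of
$k_{\alpha,w}$ permutes the simple coroots, which form a basis of the first
lattice. That lattice therefore has trivial $H^1$. It follows that the basis
vector of $X_*(P)$ dual to $f_\alpha$ lifts to a cocharacter of $T$ defined
over $k_{\alpha,w}$. Let $k'\supset k_\alpha$ be its field of definition. Take
for $\lambda$ the composite $\Res_{k'/k}\Gm\to\Res_{k'/k}T_{k'}\to T$, where
the second map is the norm.
\end{proof}

\section{Measures}\label{sect:meas}

\begin{nota}
For a finite place $v$, let $\mo_v$, $\varpi_v$ and $q_v$ be the ring of
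integers, a uniformizer and the size of the residue field. Fix a non-trivial
character $\psi=\prod\psi_v$ of $\A/k$. Choose a finite set of places
$\Sigma_0$, containing the archimedean ones, outside which the objects of
Section~\ref{sect:geom} have good reduction and the metric is given by the
model. For finite $\Sigma\supset\Sigma_0$ put
$$
K_v=\tG(\mo_v),\qquad K^\Sigma=\prod_{v\notin\Sigma}K_v,\qquad
k_\Sigma=\prod_{v\in\Sigma}k_v ,
$$
and write $\A^\Sigma$ for the adeles outside $\Sigma$.
\end{nota}

For $v\notin\Sigma_0$, Lang's theorem shows that $G^{sc}$ is quasi-split and
that the maps $K_v\to P(\mo_v)$ and $\cT(\mo_v)\to X(k_v)$ are onto. By the
finiteness of class numbers we may enlarge $\Sigma_0$ so that
\begin{equation}\label{eq:class}
\tG(\A)=\Gamma\cdot\tG(k_{\Sigma_0})\cdot K^{\Sigma_0}.
\end{equation}

We give $\cT(\A)$ the measure obtained from $\tau$ and a Haar measure on the
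fibers $S(\A)$. On $\cT(k_\Sigma)\times\prod_{v\notin\Sigma}\cT(\mo_v)$ it is
a product. The first factor is equivalent to Haar measure on $\tG(k_\Sigma)$.
The others are the uniform probability measures $\mu_v$ on $\cT(\mo_v)$. We
regard $\mu_v$ as a measure on $\tG(k_v)$. It is left $K_v$-invariant, and
$\mu_v(K_v)=1-O(q_v^{-1})$.

\begin{defn}
A prime $\fp$ of $k'$ is \emph{of type} $(\alpha,k')$ if it lies above some
$v\notin\Sigma_0$ and $k'_\fp=k_v$. In this situation $v$ always denotes the
place below $\fp$, and $q_\fp:=q_v$. The embedding $k_\alpha\to k_v$ turns
$D_\alpha$ into a divisor over $\mo_v$. Let $\Omega_\fp$ be the set of
$y\in\cT(\mo_v)$ such that $\pi(y)$ meets this divisor with multiplicity one
and meets no other boundary component.
\end{defn}

The set $\Omega_\fp$ is left $K_v$-invariant. By the Lang--Weil estimate,
$\mu_v(\Omega_\fp)\sim q_v^{-1}$. Let $\nu_\fp$ be the restriction of $\mu_v$
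to $\Omega_\fp$, normalized to have mass one. If $w$ is the place of $k_\alpha$
below $\fp$, then
\begin{equation}\label{eq:coset}
f(\Omega_\fp)\subset\varpi_wP(\mo_v).
\end{equation}

\begin{lemm}\label{lem:pole}
Let $\varphi\in k[G]$ be non-constant. There is an $\alpha\in\cA$ such that,
for any $k'$, as $q_\fp\to\infty$ through primes of type $(\alpha,k')$,
$$
\nu_\fp\{y\mid\varphi(\pi y)\in\mo_v\}\to0,
\qquad
\int\psi_v(\varphi(\pi y))\,d\nu_\fp(y)\to0 .
$$
\end{lemm}

\begin{proof}
Since $X$ is projective, $\varphi$ has a pole of some order $m\ge1$ along some
$D_\alpha$. Outside a proper closed subset of $D_\alpha$ there are local
coordinates $x_1,\dots,x_n$ with $D_\alpha=\{x_1=0\}$ and $\varphi=x_1^{-m}e$,
where $e$ is a unit. The residue discs over the excluded subset have
$\nu_\fp$-measure $O(q_v^{-1})$. On each remaining disc the measure is uniform
in the coordinates, and $x_1=\varpi_vz$ with $z\in\mo_v^\times$. This proves
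the first assertion.

If $m=1$, the mean of $\psi_v(\varphi)$ over $z$ is $-1/(q_v-1)$. Suppose that
$m\ge2$ and $v\nmid m$, and fix $x_2,\dots,x_n$. By Hensel's lemma,
$z\mapsto z^{-m}e$ maps each residue class of units onto a residue class,
preserving the measure. The mean of $\psi_v(\varpi_v^{-m}\,\cdot\,)$ on a
residue class is zero.
\end{proof}

The next statement is the analytic core of the paper. Its proof is completed in
Section~\ref{sect:primes}.

\begin{thm}\label{thm:inv}
Let $F\in L^\infty(\cT(\A))$ be $\Gamma$-invariant. Then there is a locally
constant function $F_0$ on $\tG(k_{\Sigma_0})$ such that
$F(y)=F_0(y_{\Sigma_0})$ almost everywhere. If $F$ is $\tG(k)$-invariant, it is
constant.
\end{thm}

\begin{nota}
Put $M=\Gamma\backslash\tG(\A)$. By the product formula, right Haar measure
descends to $M$. The right regular action $\varrho$ is isometric on $L^1(M)$ and
on $\cH:=L^2(M)$. Let $\Pi_v$ be the average over $K_v$, and set
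$$
Q_v=\int\varrho(y^{-1})\,d\mu_v(y),\qquad
Q_\fp=\int\varrho(y^{-1})\,d\nu_\fp(y),\qquad
Q_I=\prod_{v\in I}Q_v .
$$
These operators have norm at most one, and operators at different places
commute. For $u\in L^1(M)$ define
$$
\|u\|_*:=\lim_{\Sigma}\ \lim_{\Sigma'\supset\Sigma}\
\|Q_{\Sigma'\setminus\Sigma}\,u\|_1 .
$$
The inner limit is decreasing and the outer one is increasing. Thus
$\|\cdot\|_*$ is a seminorm, bounded by $\|\cdot\|_1$.
\end{nota}

For $F$ as in Theorem~\ref{thm:inv} and $x\in\tG(k_\Sigma)$ put
$$
F_\Sigma(x):=\int F(x,z)\prod_{v\notin\Sigma}d\mu_v(z_v).
$$
This function is left invariant under $\Gamma\cap\tG(k_\Sigma)K^\Sigma$. By
\eqref{eq:class}, it extends uniquely to a right $K^\Sigma$-invariant function
on $M$.

\begin{lemm}\label{lem:dual}
For all $u\in L^1(M)$ one has
$\left|\int_MF_\Sigma\,u\right|\le\|F\|_\infty\|u\|_*$.
\end{lemm}

\begin{proof}
For $v\notin\Sigma$ we have
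$F_\Sigma(x)=\int F_{\Sigma\cup\{v\}}(xy)\,d\mu_v(y)$ on $M$. Indeed, both
sides are right $K^\Sigma$-invariant, and they agree on $\tG(k_\Sigma)$.
Therefore
$\int F_\Sigma\,u=\int F_{\Sigma'}\,Q_{\Sigma'\setminus\Sigma}\,u$ for every
$\Sigma'\supset\Sigma$.
\end{proof}

\section{Representations}\label{sect:reps}

Fix a finite Galois extension $k_1/k$ which contains all $k_\alpha$ and splits
$G^{sc}$. In this section $v$ runs over places that split completely in $k_1$.
A vector is called \emph{smooth} if it is fixed by some $K^\Sigma$. Let $\Pi$
be the projection of $\cH$ onto the vectors fixed by $J(\A^{\Sigma_0})$. It
commutes with $\varrho$ and preserves every closed invariant subspace.

\begin{defn}
A closed invariant subspace $\cE\subset\cH$ is \emph{contracted} if there are
$\alpha\in\cA$ and $\theta<1$ such that
$$
\limsup_{q_\fp\to\infty}\|\Pi_vQ_\fp u\|_2\le\theta\|u\|_2
$$
for all smooth $u\in\cE$. Here $\fp$ runs over primes of type $(\alpha,k_1)$.
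\end{defn}

\begin{prop}\label{prop:span}
The contracted subspaces, together with $\Pi\cH$, span a dense subspace of
$\cH$.
\end{prop}

Note that $\|\Pi_v\varrho(y^{-1})u\|_2$ is the norm of the projection of $u$
onto the vectors fixed by $yK_vy^{-1}$. We use this in the following form.

\begin{lemm}\label{lem:crit}
Let $\cE$ be a closed invariant subspace. Let $\mathfrak m$ be a non-trivial
representation of $G$ over $k$, with a fixed basis. Call $y\in\tG(k_v)$
\emph{non-integral} if $y\,\mathfrak m(\mo_v)\not\subset\mathfrak m(\mo_v)$.
Suppose that for each smooth unit vector $u\in\cE$, all sufficiently large $v$
and all non-integral $y$, one of the following holds:
\begin{enumerate}
\item $\|\Pi_v\varrho(y^{-1})u\|_2^2\le15/16$;
\item $\|\varrho(g)u-u\|_2\ge1$ for some $g$ which is a product of elements of
$K_v$ and at most two elements of $yK_vy^{-1}$.
\end{enumerate}
Then $\cE$ is contracted.
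\end{lemm}

\begin{proof}
Let $d$ be the distance from $u$ to the vectors fixed by $yK_vy^{-1}$. An
element of this group moves $u$ by at most $2d$, and $K_v$ fixes $u$. So (2)
gives $4d\ge1$, which is (1). Apply Lemma~\ref{lem:pole} to a non-constant
matrix entry of $\mathfrak m$. For the resulting $\alpha$, the non-integral $y$
have $\nu_\fp$-measure tending to one. It remains to integrate over $y$.
\end{proof}

\begin{nota}
Let $L\subset U$ be a normal $k$-subgroup of $\tG$. Put $G'=\tG/L$ and
$U'=U/L$, and let $\Gamma'$ be the image of $\Gamma$. The space of
$L(\A)$-fixed vectors is
$$
\cH_L=L^2(M'),\qquad M'=\Gamma'\backslash G'(\A).
$$
The group $\Gamma'$ has finite index in $G'(k)$, so it contains the divisible
group $U'(k)$. For large $v$ the image of $K_v$ is $G'(\mo_v)$, and we denote it
by $K_v$ again. Since $S$ is central, submodules of the Lie algebra of $G'$ are
representations of $G$.
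\end{nota}

\begin{lemm}\label{lem:vector}
Let $V\subset U'$ be a minimal normal $k$-subgroup of $G'$ which is not
central. Then the orthogonal complement $\cE$ of the $V(\A)$-fixed vectors in
$\cH_L$ is contracted.
\end{lemm}

\begin{proof}
The group $V$ is a vector group, and a non-trivial irreducible $G$-module over
$k$. We take $\mathfrak m=V$. For a smooth unit vector $u\in\cE$ and
$\xi\in V^*(k)$ put
$$
u_\xi(x)=\int_{V(k)\backslash V(\A)}u(nx)\,\psi(-\xi(n))\,dn .
$$
Then $u_0=0$ and $u_\xi(xn)=\psi(\xi(\Ad(x)n))\,u_\xi(x)$. By Parseval's
identity, the spectral measure $\sigma$ of $u$ for $V(\A)$ is the image of
$\sum_\xi|u_\xi(x)|^2dx$ under $(\xi,x)\mapsto\xi\circ\Ad(x)$. It is a
probability measure on $V^*(\A)$, invariant under $K_v$ for large $v$.

If $y$ is non-integral, then $\Ad(y)V(\mo_v)$ contains $\varpi_v^{-1}n$ for some
primitive $n\in V(\mo_v)$. Hence
$$
\|\Pi_v\varrho(y^{-1})u\|_2^2
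\le\sigma\{\eta\mid\eta_v(n)\in\varpi_v\mo_v\}
\le\int\epsilon_v(\eta)\,d\sigma(\eta).
$$
Here $\epsilon_v(\eta)$ is the supremum, over primitive $n$, of the proportion
of $\kappa\in K_v$ with $\eta_v(\Ad(\kappa)n)\in\varpi_v\mo_v$.

Fix $\eta=\xi\circ\Ad(x)$ with $\xi\ne0$. For large $v$ we have $x_v\in K_v$.
Finitely many $G'(k)$-translates of $\xi$ span $V^*$, and they still span modulo
$\varpi_v$ for large $v$. So, for every primitive $n$, the function
$\kappa\mapsto\xi(\Ad(\kappa)n)$ reduces to a non-zero function of bounded
degree on the connected group $G'$ over the residue field. Thus
$\epsilon_v(\eta)=O(q_v^{-1})$. By dominated convergence
$\int\epsilon_v\,d\sigma\to0$, and Lemma~\ref{lem:crit}(1) applies.
\end{proof}

Let $Z$ be the intersection of $U'$ with the center of $G'$. The compact group
$Z(k)\backslash Z(\A)$ acts on $\cH_L$, and
\begin{equation}\label{eq:central}
\cH_L=\bigoplus_{\ell\in Z^*(k)}\cH_{L,\ell},
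\end{equation}
where $Z(\A)$ acts on $\cH_{L,\ell}$ by $\psi\circ\ell$.

\begin{lemm}\label{lem:heis}
Suppose that $\dim Z=1$, that $Z\ne U'$, and that every minimal normal
$k$-subgroup of $G'$ contained in $U'$ is central. Then $\cH_{L,\ell}$ is
contracted for $\ell\ne0$.
\end{lemm}

\begin{proof}
Let $\mathfrak z\subset\mathfrak u$ be the Lie algebras of $Z\subset U'$. Choose
a submodule $\mathfrak z\subset\mathfrak m\subset\mathfrak u$ with
$\mathfrak m/\mathfrak z$ irreducible. The group $U'$ acts trivially on this
quotient, so $[\mathfrak u,\mathfrak m]\subset\mathfrak z$. We claim that the
equivariant map
\begin{equation}\label{eq:pair}
\mathfrak m/\mathfrak z\to{\rm Hom}(\mathfrak u,\mathfrak z)
\end{equation}
is injective. Otherwise it is zero, and $\mathfrak m$ is a module for the
reductive group $G'/U'$. A complement to $\mathfrak z$ then gives a minimal
normal subgroup not contained in $Z$, contrary to the hypothesis. In
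particular, $\mathfrak m$ is non-trivial. For large $v$, the map \eqref{eq:pair}
remains injective modulo $\varpi_v$, and $\exp\mathfrak u(\mo_v)\subset K_v$.

Let $y$ be non-integral, and choose $n\in\Ad(y)\mathfrak m(\mo_v)$ outside
$\mathfrak m(\mo_v)$. Then $\exp(an)\in yK_vy^{-1}$ for all $a\in\mo_v$. There
are two possibilities.
\begin{itemize}
\item The image of $n$ in $\mathfrak m/\mathfrak z$ is not integral. Then
$z=[n_1,n]$ is not integral for some $n_1\in\mathfrak u(\mo_v)$. The element
$\exp(az)$ is the commutator of $\exp(n_1)$ and $\exp(an)$.
\item The image is integral. Then $n=n_0+z$, with $n_0\in\mathfrak m(\mo_v)$
and $z\in\mathfrak z(k_v)$ not integral. We have
$\exp(az)=\exp(an)\exp(-an_0)$.
\end{itemize}
In both cases $\psi_v\circ\ell$ is a non-trivial character of $\exp(\mo_vz)$.
One of its values therefore has real part at most zero.
Lemma~\ref{lem:crit}(2) applies.
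\end{proof}

\begin{lemm}\label{lem:simple}
Suppose that $U'=Z$, and let $G_1$ be a $k$-simple factor of $G^{sc}$. Then the
orthogonal complement $\cE$ of the $G_1(\A^{\Sigma_0})$-fixed vectors in $\cH_L$
is contracted.
\end{lemm}

\begin{proof}
Here $G'$ is the direct product of $Z$ and a Levi subgroup, so $G_1$ is normal.
Take $\mathfrak m={\rm Lie}(G_1)$. If $y$ is non-integral, the Cartan
decomposition in the adjoint group shows that $yG_1(\mo_v)y^{-1}$ is not
contained in $G_1(\mo_v)$. By Lemma~\ref{lem:crit}(2), it suffices to prove that
for smooth $u\in\cE$
\begin{equation}\label{eq:decay}
\sup\{|\langle\varrho(g)u,u\rangle|\ :\ g\in G_1(k_v)\setminus G_1(\mo_v)\}\to0
\qquad(q_v\to\infty).
\end{equation}

Suppose first that $G_1$ is of type $A_1$. Then it is a $k$-rational group, so
$R$-equivalence on it is trivial and $G_1(k)\subset\Gamma'$. Put
$u_x(g_1)=u(g_1x)$. For almost all $x$ this is a function of mean zero in
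$L^2(G_1(k)\backslash G_1(\A))$, and
$$
\langle\varrho(g)u,u\rangle=\int_{M'}\langle(xgx^{-1})\cdot u_x,u_x\rangle\,dx .
$$
For a simply connected $k$-simple group, matrix coefficients of automorphic
$L^2$-functions of mean zero vanish at infinity on $G_1(\A)$. This is the
adelic mixing theorem of \cite{GMO}. Dominated convergence gives
\eqref{eq:decay}.

In all other cases $G_1(k_v)$ is a product of split simple groups of rank at
least two. We check that none of these factors has a non-zero fixed vector in
$\cE$. Each factor is normal in $G'(\A)$. A fixed vector is thus left invariant
under this factor, as well as under $\Gamma'\cap G_1(k)$. By strong
approximation \cite[Theorem 7.12]{PR}, the closed group which they generate has
finite index in $G_1(\A)$. For $v'\notin\Sigma_0$ the group $G_1(k_{v'})$ is
generated by unipotent elements, so it has no proper subgroup of finite index.
The vector is therefore fixed by $G_1(\A^{\Sigma_0})$, and must vanish.

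Now we use Oh's bound \cite[Theorem 1.1]{Oh}. Consider a unitary representation,
without invariant vectors, of a split simply connected simple group over $k_v$
of rank at least two. Then a matrix coefficient of two spherical unit vectors
has absolute value at most $2q_v^{-1/2}$ outside the hyperspecial subgroup.
Applied to a factor in which $g$ is not integral, this gives \eqref{eq:decay}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:span}]
We show that $\cH_L$ lies in the closed span, by induction on $\dim U'$. The
case $L=1$ is the proposition.

Suppose that $U'=Z$; this includes $L=U$. By Lemma~\ref{lem:simple}, we need
only consider the $G^{sc}(\A^{\Sigma_0})$-fixed vectors in each $\cH_{L,\ell}$.
For $\ell=0$ they lie in $\Pi\cH$. For $\ell\ne0$, extend $\ell$ to a
homomorphism $G'\to\Ga$ which is trivial on the Levi subgroup. It is trivial on
$S$, so it is a non-constant function on $G$. By \eqref{eq:coset}, if $u$ is
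smooth and $v$ is large, then
$$
\varrho(y^{-1})u=\psi_v(-\ell(y))\,u'\qquad(y\in\Omega_\fp),
$$
with $u'$ independent of $y$. By Lemma~\ref{lem:pole}, $\|Q_\fp u\|_2\to0$ for
a suitable $\alpha$ depending only on $\ell$.

Suppose that $U'\ne Z$. If $U'$ contains a non-central minimal normal subgroup
$V$, apply Lemma~\ref{lem:vector}, and the induction hypothesis to $G'/V$.
Otherwise $Z\ne1$, and we use \eqref{eq:central}. The summands with
$\ker\ell\ne1$ are covered by the induction hypothesis for $G'/\ker\ell$. The
remaining ones occur only when $\dim Z=1$, and are covered by
Lemma~\ref{lem:heis}.
\end{proof}

\section{Averages over primes}\label{sect:primes}

\begin{nota}
Consider the map $M\to\R^{\cA}$, $x\mapsto(\log|f_\alpha(x)|)_\alpha$, where
$|\cdot|$ is the idele norm. The preimage of a bounded set has finite volume
\cite[Chapter 5]{PR}. This volume is unchanged when the set is translated. Let
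$\cD$ be the space of smooth vectors in $\cH$ supported over a bounded subset
of $\R^\cA$. It is dense in $L^1(M)$, and it is stable under $\varrho$, $\Pi$
and the $Q_\fp$.

Given a type $(\alpha,k')$ and a \emph{width} $\delta>0$, put
$$
A_n=\frac1{\sigma_n}\sum_\fp\frac{Q_\fp}{q_\fp},\qquad
\sigma_n=\sum_\fp\frac1{q_\fp}.
$$
Both sums are over the primes of this type with
$n\delta<\log q_\fp\le(n+1)\delta$. By the prime ideal theorem,
$\sigma_n\sim1/n$.
\end{nota}

\begin{lemm}\label{lem:sample}
For every type, every width and every $u\in\cD$,
$$
\|u\|_*\le\limsup_{n\to\infty}\|A_nu\|_* .
$$
\end{lemm}

\begin{proof}
Let $I_n$ be the set of places with $n\delta<\log q_v\le(n+1)\delta$. We have
$\prod_{v\in I_n}\mu_v(K_v)\to1$ and $\mu_v(\Omega_\fp)\sim q_\fp^{-1}$.
Moreover, at most $[k':k]$ primes lie above each $v$. So there is a $c>0$ such
that, for large $n$,
$$
\bigotimes_{v\in I_n}\mu_v\ \ge\ c\sum_\fp\frac1{q_\fp}\,
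\nu_\fp\otimes\bigotimes_{v'\in I_n,\ \fp\nmid v'}{\rm Haar}(K_{v'}).
$$
Put $p_n=c\sigma_n$. It follows that
$$
Q_{I_n}=p_nA_n'+(1-p_n)B_n .
$$
Here $A'_n$ and $B_n$ are averages against probability measures at the places
of $I_n$, and $A_n'u=A_nu$ for large $n$.

Fix $\Sigma$. Take $n_0$ so large that these statements hold, and
$I_n\cap\Sigma=\emptyset$, for all $n\ge n_0$. Expand
$\prod_{n_0\le n\le n_1}Q_{I_n}$ according to the first index at which $A_n'$ is
chosen. With $w_n=p_n\prod_{n_0\le j<n}(1-p_j)$ this gives
$$
\Bigl\|\prod_{n=n_0}^{n_1}Q_{I_n}u\Bigr\|_1
\le\sum_{n=n_0}^{n_1}w_n\Bigl\|\prod_{n<j\le n_1}Q_{I_j}A_nu\Bigr\|_1
+\|u\|_1\prod_{n=n_0}^{n_1}(1-p_n).
$$
Since $\sum p_n=\infty$, the last term tends to zero as $n_1\to\infty$, and
$\sum w_n=1$. For each $n$, the union of the $I_j$ with $j>n$ contains all but
finitely many places. By dominated convergence,
$$
\lim_{\Sigma'}\|Q_{\Sigma'\setminus\Sigma}\,u\|_1
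\le\sum_{n\ge n_0}w_n\|A_nu\|_*\le\sup_{n\ge n_0}\|A_nu\|_* .
$$
Let $n_0\to\infty$, and then let $\Sigma$ grow.
\end{proof}

The measure $\nu_\fp$ need not be right $K_v$-invariant, so $Q_\fp u$ need not
be fixed by $K_v$. Averaging over $\fp$ compensates for this.

\begin{lemm}\label{lem:orth}
For every smooth $u\in\cH$,
$$
\limsup_{n\to\infty}\|A_nu\|_2\le\limsup_{q_\fp\to\infty}\|\Pi_vQ_\fp u\|_2 .
$$
\end{lemm}

\begin{proof}
Let $\fp$ and $\fp'$ lie above distinct large places $v$ and $v'$. Then
$Q_\fp u$ is fixed by $K_{v'}$, and $Q_{\fp'}u$ is fixed by $K_v$. Hence
$$
\langle Q_\fp u,Q_{\fp'}u\rangle
=\langle\Pi_vQ_\fp u,\Pi_{v'}Q_{\fp'}u\rangle .
$$
In the expansion of $\|A_nu\|_2^2$, the pairs with $v=v'$ have total weight
tending to zero.
\end{proof}

\begin{prop}\label{prop:nonab}
If $u\in\cD$ and $\Pi u=0$, then $\|u\|_*=0$.
\end{prop}

\begin{proof}
Let $\epsilon>0$. By Proposition~\ref{prop:span} we can write
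$$
u=u_1+\dots+u_m+u',\qquad\|u'\|_2<\epsilon,
$$
where $u_j$ lies in a contracted subspace, with data $\alpha_j,\theta_j$. (The
component in $\Pi\cH$ is removed by applying $1-\Pi$.) Averaging over a group
$K^\Sigma$ which fixes $u$, we may assume that the $u_j$ are smooth. Choose
$\theta$ with $\max\theta_j<\theta<1$. Then choose $d\ge1$ with
$\theta^d\sum\|u_j\|_2<\epsilon$, and put $\delta=1/(md)$.

We apply successively $md$ operators $A_n$ of width $\delta$, taking $d$ of them
of type $(\alpha_j,k_1)$ for each $j$. Let $A$ be the product of the operators
already chosen, and suppose that the next one belongs to $j$. By
Lemmas~\ref{lem:sample} and~\ref{lem:orth}, there is an $n$ such that
$$
\|A_nAu\|_*\ge\|Au\|_*-\epsilon\delta,\qquad
\|A_nAu_j\|_2\le\theta\|Au_j\|_2 .
$$
The final product $A$ satisfies $\|u\|_*\le\|Au\|_1+\epsilon$ and
$\|Au\|_2<2\epsilon$.

Suppose that $u$ is supported over the bounded set $E\subset\R^\cA$. The widths
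add up to one. So \eqref{eq:coset} shows that $Au$ is supported over a translate
of $E+[0,1]^\cA$. By the Cauchy--Schwarz inequality,
$\|Au\|_1\le c_E\,\epsilon$, with $c_E$ independent of $\epsilon$.
\end{proof}

Let $J^\circ$ be the closure of $(\Gamma\cap J(k))\cdot J(\A^{\Sigma_0})$ in
$J(\A)$.

\begin{lemm}\label{lem:central}
The group $J^\circ$ is open in $J(\A)$. Every vector in $\Pi\cH$ is fixed by
$\varrho(J^\circ)$ and by $\varrho(\Gamma)$.
\end{lemm}

\begin{proof}
By weak approximation for $J$, the closed subgroup $J^\circ$ has finite index in
$J(\A)$. Hence it is open.

By weak approximation for $\tG$, the groups $\tG(k)$ and $\tG(\A^{\Sigma_0})$
generate a dense subgroup of $\tG(\A)$. Both normalize $J^\circ$, so $J^\circ$
is normal. Their commutators with $\Gamma$ lie in $\Gamma\cap J(k)$ and in
$J(\A^{\Sigma_0})$, respectively. So the image of $\Gamma$ in
$\tG(\A)/J^\circ$ is central.

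A vector in $\Pi\cH$ is left invariant under $\Gamma$ and under the normal
subgroup $J(\A^{\Sigma_0})$. It is thus a function on $\tG(\A)/J^\circ$. On this
group, left and right translations by $\Gamma$ agree.
\end{proof}

\begin{prop}\label{prop:ab}
Let $\lambda$ be a lift of type $(\alpha,k')$, and let $a$ be an idele of $k'$.
Then $\|u-\varrho(\lambda(a))u\|_*=0$ for all $u\in\Pi\cD$.
\end{prop}

\begin{proof}
For an idele $b$ of $k'$ put $u_b=\varrho(\lambda(b)^{-1})u$. Recall that
$\lambda(k'^\times)\subset\Gamma$. By Lemma~\ref{lem:central}, $b\mapsto u_b$ is
a continuous map
$$
\mathcal C:=\A_{k'}^\times/k'^\times\mathcal U\to L^1(M),
$$
where $\mathcal U$ is the product of the local unit groups outside a suitable
finite set. Write $\mathcal C=\mathcal C^1\times\R$, with $\mathcal C^1$ compact
and second coordinate $-\log|b|$.

Let $\varpi_\fp$ be a uniformizer at a large prime $\fp$ of type $(\alpha,k')$.
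By \eqref{eq:coset}, we have $y^{-1}\in\lambda(\varpi_\fp)^{-1}J(k_v)K_v$ for all
$y\in\Omega_\fp$. Hence $Q_\fp u_b=u_{b\varpi_\fp}$.

The primes of this type have density one among the primes of $k'$. Give the
primes occurring in $A_n$ their weights $(\sigma_nq_\fp)^{-1}$, and translate the
classes of the $\varpi_\fp$ by $(1,-n\delta)$. By Hecke's theorem
\cite[Chapter XV]{La}, the resulting measures converge to normalized Haar
measure on $\mathcal C^1\times[0,\delta]$. Translations are isometric, so
$$
\lim_{n\to\infty}\|A_n(u-u_{a^{-1}})\|_1
=\Bigl\|\frac1\delta\int_{\mathcal C^1\times[0,\delta]}(u_b-u_{ba^{-1}})\,db\Bigr\|_1
\le\frac{2\,\bigl|\log|a|\bigr|}{\delta}\,\|u\|_1 .
$$
Apply Lemma~\ref{lem:sample}, and let $\delta\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
The set
$$
W=\{g\in\tG(\A)\mid\|u-\varrho(g)u\|_*=0\text{ for all }u\in\cD\}
$$
is a subgroup. By Proposition~\ref{prop:nonab}, it suffices to test the
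condition on $u\in\Pi\cD$. By Lemma~\ref{lem:central} and
Proposition~\ref{prop:ab}, $W$ contains $J^\circ$ and the image of the ideles
under every lift.

Let $v\notin\Sigma_0$. Then $W\cap\tG(k_v)$ contains $J(k_v)$, and it maps onto
$P(k_v)$ by Lemma~\ref{lem:lift}. So $\tG(k_v)\subset W$. Next, choose one lift
$\lambda_\alpha$ for each $\alpha$. The morphism
$(j,(a_\alpha))\mapsto j\prod\lambda_\alpha(a_\alpha)$, with $j\in J$, has
surjective differential at the identity. So $W\cap\tG(k_{\Sigma_0})$ is open in
$\tG(k_{\Sigma_0})$.

By Lemma~\ref{lem:dual}, every $F_\Sigma$ is right $W$-invariant. Thus
$F_0:=F_{\Sigma_0}$ is locally constant, and $F_\Sigma(x)$ does not depend on
$x_v$ for $v\in\Sigma\setminus\Sigma_0$. Integrating out these variables gives
$F_\Sigma(x)=F_0(x_{\Sigma_0})$. By the martingale convergence theorem,
$F_\Sigma(y_\Sigma)\to F(y)$ almost everywhere along an exhausting sequence of
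sets $\Sigma$. This proves the first assertion. The second follows because
$\tG(k)$ is dense in $\tG(k_{\Sigma_0})$.
\end{proof}

\section{Counting}\label{sect:count}

Throughout this section we assume (MP).

\begin{nota}
For $\gamma\in G(k)$ and $x\in X(\A)$, let $c(\gamma,x)$ be the product over $v$
of the norms of the maps $d\gamma:(-K_X)_{x_v}\to(-K_X)_{\gamma x_v}$. Outside a
finite set of places depending only on $\gamma$, the factors equal one. The
group $G(k)$ acts on $X(\A)\times\R$ by the homeomorphisms
$$
\gamma(x,t)=(\gamma x,\,t-\log c(\gamma,x)).
$$
By the change of variables formula, they preserve
$\mathbf m:=\tau\otimes e^tdt$. For $C\subset G(k)$ put
$$
\mathbf m_B^C:=\frac1{B\log(B)^{r-1}}\sum_{x\in C}\delta_{(x,\,\log(H(x)/B))}.
$$
\end{nota}

For rational $x$ we have $H(\gamma x)=H(x)/c(\gamma,x)$. Therefore
\begin{equation}\label{eq:equiv}
\gamma_*\mathbf m_B^C=\mathbf m_B^{\gamma C}.
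\end{equation}
Applying (MP) with $Be^t$ in place of $B$, we get the vague convergence
\begin{equation}\label{eq:total}
\mathbf m_B^{G(k)}\to\Theta\cdot\mathbf m|_{\overline{G(k)}\times\R}.
\end{equation}
Moreover, the mass of $\{t\le-t_0\}$ has a limit which is $O(e^{-t_0})$. So
every family $\mathbf m^C_B$ is vaguely precompact. To find the asymptotics of
$N(C,\phi,B)$, it suffices to identify its limit points.

\medskip

Write $S(\A)=S(\A)^1\times A_S$. Here $S(\A)^1$ is the common kernel of the
norms of the $k$-characters, and $A_S\simeq\R^r$ lies in the archimedean part.
The group $[S]=S(\A)/S(k)A_S$ is compact. For any universal torsor
$\pi':\cT'\to X$ put
$$
Y(\cT'):=\cT'(\A)/S(k)A_S .
$$
This is a principal $[S]$-space over the open and closed set
$\pi'(\cT'(\A))\subset X(\A)$. Let $\hat\tau$ be the $[S]$-invariant measure on
it which projects to $\tau$. Each $x\in\pi'(\cT'(k))$ has a well-defined lift
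$\hat x\in Y(\cT')$.

\begin{thm}\label{thm:lift}
For every continuous function $\phi$ on $Y(\cT')$,
$$
\lim_{B\to\infty}\frac1{B\log(B)^{r-1}}
\sum_{\substack{x\in G(k)\cap\pi'(\cT'(k))\\H(x)\le B}}\phi(\hat x)
=\frac{\Theta}{\#\Sha^1(k,S)}\int_{Y(\cT')}\phi\,d\hat\tau .
$$
\end{thm}

Theorem~\ref{thm:1} is the case $\phi=1$.

\begin{proof}
We begin with $\cT'=\cT$. Put $Y=Y(\cT)$ and $C_0=\pi(\tG(k))$.

The class of $-K_X$ is a non-trivial $k$-character of $S$. So a point
$y\in\cT$ determines a non-zero vector $e(y)$ in the fiber of $-K_X$ at
$\pi(y)$. For $y\in\cT(\A)$ put
$$
t(y)=-\sum_v\log\|e(y_v)\|_v .
$$
This function is invariant under $S(\A)^1$, and $A_S$ shifts it by a surjective
homomorphism to $\R$. Consequently the map
$$
\omega:\cT(\A)\to Y\times\R,\qquad y\mapsto(y,t(y)),
$$
is the quotient by a closed subgroup of $S(\A)$. A set is null for
$\hat{\mathbf m}:=\hat\tau\otimes e^tdt$ if and only if its preimage is null.

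For $\gamma\in\tG(k)$, the ratio of $d(\pi\gamma)(e(y))$ to $e(\gamma y)$ is a
unit on $\cT$, hence a constant in $k^\times$. By the product formula,
$t(\gamma y)=t(y)-\log c(\pi\gamma,\pi y)$. So the action of $\tG(k)$ descends
through $\omega$ and lifts the action on $X(\A)\times\R$. It preserves
$\hat{\mathbf m}$ and commutes with $[S]$. By Theorem~\ref{thm:inv}, every
bounded $\tG(k)$-invariant function on $Y\times\R$ is constant almost
everywhere.

Lift $\mathbf m_B^{C_0}$ to $Y\times\R$ by $x\mapsto\hat x$. Let $\mathbf n$ be
a limit of these lifts along a sequence $B\to\infty$. It is $\tG(k)$-invariant.
By \eqref{eq:total}, its projection to $X(\A)\times\R$ is at most
$\Theta\mathbf m$. Convolve $\mathbf n$ with a continuous probability density on
$[S]$. The result is invariant and has bounded density with respect to
$\hat{\mathbf m}$, so it is a multiple of $\hat{\mathbf m}$. Letting the density
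concentrate at the identity, we find that $\mathbf n=c_0\hat{\mathbf m}$ for
some $c_0\ge0$.

It remains to compute $c_0$. The connecting homomorphism $G(k)\to H^1(k,S)$ has
kernel $C_0$. The preimage of $\Sha^1(k,S)$ is $G(k)\cap\pi(\cT(\A))$. By the
Hasse principle for $\tG$, every element of $\Sha^1(k,S)$ is attained. So
$G(k)\cap\pi(\cT(\A))$ is a union of exactly $\#\Sha^1(k,S)$ cosets
$\gamma C_0$. Each such $\gamma$ lifts to $\tG(\A)$, and therefore preserves
$\pi(\cT(\A))$. By \eqref{eq:equiv}, along our sequence all these cosets have
the same limit measure, namely $c_0\mathbf m$ restricted to
$\pi(\cT(\A))\times\R$. By weak approximation for $\tG$ we have
$\pi(\cT(\A))\subset\overline{G(k)}$. Comparison with \eqref{eq:total} gives
$$
\#\Sha^1(k,S)\cdot c_0=\Theta .
$$
The limit is thus independent of the sequence, and the theorem holds for $\cT$.

Now let $\cT'$ be arbitrary. If $\cT'(\A)$ is empty, both sides vanish.
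Otherwise, since $\cT'$ is a twist of $\cT$, the open set $\pi'^{-1}(G)$ is a
$\tG$-torsor with points everywhere locally. It has a rational point, say above
$\gamma\in G(k)$. Then $\gamma^*\cT'$ is a universal torsor which is trivial at
the identity. So translation by $\gamma$ lifts to an $S$-equivariant isomorphism
$\cT\to\cT'$. The induced map $Y\times\R\to Y(\cT')\times\R$ respects both the
lifted counting measures and the measures $\hat\tau\otimes e^tdt$. This reduces
the general case to the one already treated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Put $R=RG(k)$, so that $\pi(\Gamma)\subset R\subset C_0$. The group
$\mathcal G=\prod_vG(k_v)$, with the product topology, is a subspace of $X(\A)$
of full measure. The closure of $C_0$ in $\mathcal G$ is the open subgroup
$\mathcal G_0=\prod_v\pi(\tG(k_v))$. The closure $\mathcal R$ of $R$ in
$\mathcal G$ has finite index in $\mathcal G_0$, so it is open as well. For a
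class $C=\gamma R$ we have $\overline C\cap\mathcal G=\gamma\mathcal R$. In
particular, $\tau(\overline C)>0$.

By \eqref{eq:equiv} and \eqref{eq:total}, a limit of $\mathbf m_B^R$ along a
sequence has the form $\Phi\cdot\mathbf m$. Here $\Phi$ is bounded,
$R$-invariant and zero outside $\mathcal R\times\R$. The function
$F(y)=\Phi(\pi y,t(y))$ on $\cT(\A)$ is invariant under $\Gamma$ and under
$S(\A)^1$. By Theorem~\ref{thm:inv}, it is a locally constant function of
$y_{\Sigma_0}$. It is therefore also invariant under the connected group $A_S$,
and so under all of $S(\A)$.

It follows that $\Phi(x,t)$ agrees almost everywhere on
$\mathcal G_0\times\R$ with a continuous function of $x$ alone. This function
is $R$-invariant, so it has a constant value $c_0$ on $\mathcal R$. By
\eqref{eq:equiv}, along the same sequence,
$$
\mathbf m_B^{\gamma R}\to c_0\cdot\mathbf m|_{\gamma\mathcal R\times\R}
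\qquad\text{for every }\gamma\in G(k).
$$
Exactly $h$ classes satisfy $\gamma\mathcal R=\mathcal R$. For the others,
$\gamma\mathcal R$ is disjoint from $\mathcal R$. Summing over the finitely many
classes and comparing with \eqref{eq:total}, we get $hc_0=\Theta$.
\end{proof}

\section{Example: three dense classes}\label{sect:ex}

Let $k=\Q$. By Chebotarev's theorem there are three primes $p_i\equiv1\bmod3$,
each of which is a cube modulo the other two. Let $E$ be the compositum of the
cyclic cubic fields of conductors $p_i$. Its Galois group is $\Delta=(\Z/3)^3$,
and its decomposition groups are exactly the cyclic subgroups. Let
$T\subset\Res_{E/\Q}\Gm$ be the torus of elements of norm one, and let $\mu$ be
its $27$-torsion subgroup. We consider the groups
$$
G=\Res_{E/\Q}\Ga\rtimes T\qquad\text{and}\qquad
G=(\Res_{E/\Q}{\rm SL}_{27})/\mu .
$$
In both cases let $X$ be any smooth projective equivariant compactification
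whose geometric boundary has strict normal crossings.

\begin{lemm}
One has $H^1(\Q_v,S)=0$ for all $v$, and
$$
G(\Q)/R\simeq H^1(\Q,S)=\Sha^1(\Q,S)\simeq\Z/3,\qquad\beta(X)=27 .
$$
\end{lemm}

\begin{proof}
Each group has a dense open subset isomorphic to the product of $T$ and an open
subset of an affine space. This is clear for the first. For the second, use the
big cell and the isomorphism
$$
(\Res_{E/\Q}\Gm)/\mu\to T\times\Gm,\qquad
x\mapsto\bigl(x^{27}/N_{E/\Q}(x),\,N_{E/\Q}(x)\bigr).
$$
By \cite{CS77}, it follows that $G(\Q)/R\simeq T(\Q)/R\simeq H^1(\Q,S)$. Also by
\cite{CS77}, we may replace $\Pic(X_{\bar\Q})$ by the flasque module $\Lambda$ in
the exact sequence
$$
0\to\Z\to\Z[\Delta]\to\Z[\Delta]^3\to\Lambda\to0,
$$
which is dual to the beginning of a free resolution of $\Z$.

We have $H^i(\Delta',\Lambda)=H^{i+2}(\Delta',\Z)$ for $i\ge1$ and all
subgroups $\Delta'$. The group $H^3(\Delta',\Z)$ vanishes for cyclic $\Delta'$
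and has order $27$ for $\Delta'=\Delta$. With local duality, this gives the
first and the last assertions.

By Tate duality, $\Sha^1(\Q,S)$ is dual to the subgroup of $H^4(\Delta,\Z)$
which restricts to zero on all cyclic subgroups. The K\"unneth formula gives
$$
H^4(\Delta,\Z)={\rm Sym}^2(\Delta^\vee)\oplus\Z/3 .
$$
The second summand is generated by the Bockstein of the cup product of a basis
of $H^1(\Delta,\Z/3)$. It restricts to zero on cyclic subgroups. The first
summand is detected on them, because a non-zero quadratic form over
$\mathbb F_3$ takes a non-zero value.
\end{proof}

Thus $G(\Q)$ has three $R$-equivalence classes, one for each universal torsor,
and each of them is dense in $X(\A)$. Corollary~\ref{cor:3} gives the following.

\begin{prop}
For each of the three classes $C$ and every continuous $\phi$ on $X(\A)$,
$$
\lim_{B\to\infty}\frac{N(C,\phi,B)}{B\log(B)^{r-1}}
=9\,\alpha(X)\int_{X(\A)}\phi\,d\tau .
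$$
In particular, each class contains asymptotically one third of the rational
points of bounded height.
\end{prop}

\end{document}
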